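# The sharp threshold and error exponent of bias-adjusted spectral clustering in multi-layer stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when, and how accurately, bias-adjusted sum-of-squared spectral clustering recovers the communities of a stochastic block model with $n$ nodes, $L$ layers and edge density $\rho$. Lei and Lin proved a polynomial error bound when $Ln^2\rho^2\gtrsim\log(L+n)$. We show that the method has a sharp threshold, at which the smallest signal eigenvalue, of order $Ln^2\rho^2$, equals
$$\max\Big\{\sqrt{2\log n/\log\log n},\ \ 2\log n/\log(L\log n)\Big\}.$$
Above the threshold the error is exponentially small. For layers with comparable entries we find the exact exponent, and hence the exact recovery threshold. Below the threshold a signal eigenvector is lost, and in symmetric models the clustering is inconsistent. A trimmed version attains the same exponent whenever $Ln^2\rho^2\to\infty$. There is no other restriction on $L$ or $\rho$.

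## 1 Introduction

A multi-layer network consists of several graphs on one set of nodes, such as the co-expression networks of the same genes at different stages of development. The multi-layer stochastic block model (SBM) describes such data by a partition shared by all layers, with connection probabilities that vary between layers. Each layer may be too sparse to be informative alone, and adding the adjacency matrices can cancel the signal.

Lei and Lin (2023) avoid the cancellation by summing the squared adjacency matrices, deleting the diagonal, and applying spectral clustering. Their main theorem assumes $Ln^2\rho^2\ge C\log(L+n)$ and $n\rho=O(1)$. It bounds the misclustered proportion by a constant times
$$\frac1{n^2}+\frac{\log(L+n)}{Ln^2\rho^2}.\tag{1}$$

Lei, Zhang and Zhu (2024) showed, under the low-degree conjecture, that polynomial-time methods can improve this density condition by at most logarithmic factors. Xie (2024) proved exact recovery for a family of estimators containing this one. That result needs $Ln^2\rho^2\gg\log^2n$, polynomially many layers, and good conditioning of every layer. Braun (2023) studied exact recovery in the related bipartite model.

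Other work modifies the estimator. Bhattacharyya and Chatterjee (2020) prune high-degree nodes. Välimaa and Leskelä (2025) trim a diagonal-deleted Gram matrix in sparse tensor block models, and obtain a polynomial error bound without the logarithm. For a single layer, Zhang (2023) found the exact error exponent of a trimmed spectral method. None of these results identifies the threshold or the error rate of the Lei–Lin estimator.

Our first contribution is to identify both (Section 3). The sharp threshold is $o(\log n)$ for every $L$. Above it, (1) is replaced by $\exp\{-cLn^2\rho^2/(1+n\rho)\}$. The exact exponent is a compound Poisson rate function.

Our second contribution is a pair of results about the bias-adjusted matrix (Section 4). One gives the operator norm of its noise with the exact constant. The other is a row-wise expansion of its eigenvectors that remains valid when the noise norm is nearly as large as the signal.

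Several ideas come from earlier work:

- Stars govern the extreme eigenvalues of sparse graphs (Krivelevich and Sudakov, 2003; Benaych-Georges, Bordenave and Knowles, 2019).
- Discrepancy and degree bounds together control operator norms (Feige and Ofek, 2005; Bilu and Linial, 2006).
- Our eigenvector analysis builds on the leave-one-out method of Abbe et al. (2020) and the truncated $\ell_2$ norm of Zhang (2023).

## 2 Community estimation in multi-layer SBM

Node $i$ has label $\theta_i\in\{1,\dots,K\}$. The adjacency matrices $A_1,\dots,A_L$ are symmetric with zero diagonal, and independently
$$A_{\ell,ij}\sim\mathrm{Bernoulli}(\rho B_{\ell,\theta_i\theta_j}),\qquad i<j,\quad 1\le\ell\le L,$$
where $B_\ell\in[0,1]^{K\times K}$ is symmetric. Community $a$ has $n_a=\pi_an$ nodes, and $\Theta$ is the $n\times K$ membership matrix. All parameters except $K$ may depend on $n$. We write "whp" for "with probability $1-o(1)$ as $n\to\infty$". Put
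$$x=n\rho,\qquad d=Lx^2,\qquad s=\frac d{1+x}.$$
Then $x\le\sqrt d$, and $s\ge\sqrt d/2$ when $d\ge1$.

### 2.1 The estimator

The bias-adjusted matrix, its signal and its noise are
$$S=\sum_\ell\big(A_\ell^2-\mathrm{diag}(A_\ell\mathbf 1)\big),\qquad \bar S=\sum_\ell(\rho\Theta B_\ell\Theta^T)^2,\qquad W=S-\bar S.$$
Let $\hat U$ hold the $K$ leading eigenvectors of $S$. They may be ordered by eigenvalue or by its modulus.

The estimate $\hat\theta$ is any constant-factor approximate $K$-means solution on the rows of $\hat U$ that assigns each row to a nearest centroid. Lei and Lin do not state the nearest-centroid convention. One reassignment enforces it and can only lower the objective. Let $\mathrm{err}$ be the number of misclustered nodes, minimized over label permutations.

### 2.2 Wedges, stars and cliques

A *wedge* is a path $i$–$k$–$j$ on three distinct nodes within one layer $\ell$. Its *ends* are $i,j$ and its *pivot* is $p=(\ell,k)$. Let $N_p$ be the neighborhood of $k$ in layer $\ell$, and call $|N_p|$ the *size* of $p$. Then $S_{ij}$ counts the wedges with ends $i,j$. The row sum $D_i=\sum_jS_{ij}$ has mean at most $d$.

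The following heuristic explains the threshold. A row sum $m$ gives a star with eigenvalue $\sqrt m$, and has probability about $e^{-m\log(m/d)}$ when the layers are very sparse. A pivot of size $m$ gives a clique with eigenvalue $m-1$, and has probability about $e^{-m\log(m/x)}$. Setting each probability to $1/n$, with the eigenvalue of order $d$, gives the two terms of
$$\lambda_*=\max\left\{\sqrt{\frac{2\log n}{\log\log n}},\ \frac{2\log n}{\log(L\log n)}\right\}.$$
Cliques dominate exactly when $\log(L\log n)\le\sqrt{2\log n\log\log n}$.

## 3 Consistency and error exponent of bias-adjusted spectral clustering

We use the assumption of Lei and Lin throughout.

**Assumption 1.** $K\ge2$ is fixed. For a constant $c_0>0$, every $n_a\ge c_0n$, and $\sum_\ell B_\ell^2\succeq c_0LI_K$.

The matrix $\bar S$ then has rank $K$. Let $\lambda_1\ge\dots\ge\lambda_K$ be its nonzero eigenvalues, with unit eigenvectors $u_1,\dots,u_K$. Direct calculation gives
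$$c_0^3d\le\lambda_K\le\lambda_1\le d,\qquad 0\le\mathbb ES_{ij}\le\bar S_{ij}\le\frac dn,\qquad\sum_j(\bar S-\mathbb ES)_{ij}\le\frac{3d}n.\tag{2}$$

**Theorem 1 (Sharp threshold).** Fix $\epsilon\in(0,1)$.

(a) If $\lambda_K\ge(1+\epsilon)\lambda_*$, then whp
$$\frac{\mathrm{err}}n\le\exp\Big(-c\,\frac{Ln^2\rho^2}{1+n\rho}\Big),$$
where $c>0$ depends only on $K$ and $c_0$.

(b) If $d\ge1$ and $\lambda_K\le(1-\epsilon)\lambda_*$, then $\|\hat U^Tu_K\|\to0$ in probability.

(c) If $d\ge1$, $\lambda_2\le(1-\epsilon)\lambda_*$, and $\bar S$ has equal row sums, then even exact $K$-means is inconsistent. That is, for every sequence $\epsilon_n\to0$, whp $\mathrm{err}>\epsilon_nn$.

Under the hypotheses of Lei and Lin's theorem, with a large enough constant, part (a) gives $\mathrm{err}=0$ whp. At the boundary of those hypotheses, (1) does not even tend to zero.

Parts (a) and (c) match in every symmetric model, meaning equal community sizes and $B_\ell=(a_\ell-b_\ell)I+b_\ell\mathbf 1\mathbf 1^T$ with $a_\ell-b_\ell$ of either sign. In such a model $\lambda_2=\lambda_K$ and the row sums are equal.

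To state the exact exponent, let $\Omega_\ell=\rho B_\ell\,\mathrm{diag}(n_1,\dots,n_K)$ and $\Omega=\sum_\ell\Omega_\ell^2$. For $t\in\mathbb R^K$ and $a\ne b$, define
$$\Psi_a(t)=\sum_\ell\sum_{k=1}^K\Omega_{\ell,ak}\Big[\exp\Big\{\sum_{m=1}^K\Omega_{\ell,km}(e^{t_m}-1)\Big\}-1\Big],$$
$$w_{ab}=\Omega^{-1}\Big(\frac{e_b}{\pi_b}-\frac{e_a}{\pi_a}\Big),\qquad\beta_{ab}=\frac12\Big(\frac1{\pi_b}-\frac1{\pi_a}\Big),$$
$$I(\tau)=\min_{a\ne b}\ \sup_{u\ge0}\big\{u(\beta_{ab}+\tau)-\Psi_a(uw_{ab})\big\},\qquad I=I(0).$$

**Theorem 2 (Error exponent).** Suppose $\lambda_K\ge(1+\epsilon)\lambda_*$, and fix $\delta\in(0,1)$.

(a) Whp $\mathrm{err}\le ne^{-I(-\delta)+\delta s}$. If $I(\delta)=O(s)$, then whp also $\mathrm{err}\ge\lfloor ne^{-I(\delta)-\delta s}\rfloor$.

(b) Suppose $\min_{a,b}B_{\ell,ab}\ge c_1\max_{a,b}B_{\ell,ab}$ for all $\ell$ and a constant $c_1>0$. Then $I\asymp s$, and whp
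$$\big\lfloor ne^{-(1+\delta)I}\big\rfloor\le\mathrm{err}\le ne^{-(1-\delta)I}.$$
In particular, recovery is whp exact if $\liminf I/\log n>1$, and whp not exact if $\limsup I/\log n<1$.

**Example 1.** Take two equal communities and fix $\alpha\in(0,1)$. In layer $\ell$, let the within- and between-community edge probabilities be $y(1+\alpha_\ell)/n$ and $y(1-\alpha_\ell)/n$, where $\alpha_\ell=\pm\alpha$ arbitrarily. The consistency threshold is $\alpha^2Ly^2=\lambda_*$, and
$$I=Ly\,\sup_{t\ge0}\Big\{1-e^{y(\cosh t-1)}\big[\cosh(\alpha y\sinh t)-\alpha\sinh(\alpha y\sinh t)\big]\Big\}.$$
If $y\to0$, then $I\sim Ly^2(1-\sqrt{1-\alpha^4})$. If $y\to\infty$, then $I\sim Ly(1-\sqrt{1-\alpha^2})$. The latter is the minimax exponent that Paul and Chen (2016) obtained for sparse assortative layers.

Deleting the stars and cliques removes the threshold. Let $\bar d$ be the smallest power of two that is at least $\max(2,n^{-1}\sum_iD_i)$. Delete every wedge whose pivot has size above $\bar d/\sqrt{\log\bar d}$, or that has an end with $D_i>\bar d^{3/2}$. Let $\tilde S$ count the remaining wedges.

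**Theorem 3 (Trimming).** With $\tilde S$ in place of $S$, the conclusions of Theorems 1(a) and 2 hold with the condition on $\lambda_K$ replaced by $d\to\infty$.

**Remark 1.** If $d$ is bounded, Harris' inequality gives $\mathbb P(D_i=0)\ge(1-\rho^2)^{Ln^2}\ge c$. So a positive expected fraction of every community has a zero row in $S$, and the condition $d\to\infty$ cannot be dropped.

## 4 Matrix concentration and eigenvector expansion

**Theorem 4.** If $d\ge c\lambda_*$ for a constant $c>0$, then $\|W\|=\lambda_*+o_P(d)$.

The proof is in Appendix A. It first removes a few atypical wedges and bounds the rest by discrepancy. It then shows that large stars and large cliques act on nearly disjoint coordinates. This is why $\lambda_*$ is a maximum and not a sum.

Let $G=\Theta\,\mathrm{diag}(\pi)^{-1/2}$, $U=G/\sqrt n$, $\Lambda=U^T\bar SU$ and $Y=SG\Lambda^{-1}$. A subscript on an $n\times K$ matrix denotes a row.

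**Theorem 5.** Suppose $\lambda_K\ge(1+\epsilon)\lambda_*$. There is an orthogonal matrix $O$ with $\|\hat UO-U\|_F=o_P(1)$ and the following property. For all fixed $M,\delta>0$, whp all but at most $ne^{-Ms}$ nodes satisfy
$$\|\sqrt n(\hat UO)_i-Y_i\|\le\delta,\qquad\|Y_i\|\le C_M.$$

Near the threshold the rows of $\sqrt n\hat U$ need not be uniformly bounded. The proof, in Appendix B, shows that their excess over a large constant satisfies a contraction inequality.

## 5 Discussion

Theorems 1 and 2 describe this estimator and are not lower bounds for all methods. Example 1 shows that its exponent is smaller than the assortative minimax exponent when the layers are very sparse.

Our probability bounds are $1-o(1)$, whereas Lei and Lin give $1-O((L+n)^{-1})$. Below the threshold we prove the loss of an eigenvector for every model, but the failure of clustering only in the setting of Theorem 1(c). In other models the surviving eigenvectors may still separate the communities. We do not treat the window $\lambda_K=(1+o(1))\lambda_*$ or growing $K$.

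## Appendix A. Proofs for the concentration result

**Notation.** Constants $c,C$ may change between lines. Edges carry their layer label. It suffices to prove a whp statement along some subsequence of every subsequence, and we use this to separate asymptotic regimes. The operator norm of a nonnegative matrix is monotone in its entries. Its square is at most the largest row sum times the largest column sum.

Let $X$ be a sum of independent indicators with mean at most $\nu$. A union bound gives
$$\mathbb P(X\ge m)\le(e\nu/m)^m.\tag{3}$$
The same bound holds for the largest number of edge-disjoint wedges present in a family with expected count at most $\nu$.

Besides the Weyl, Davis–Kahan, Harris and Efron–Stein inequalities, we use three published results.

- **Finner (1992).** If $f_p\ge0$ are functions of independent variables, and each variable enters at most two of them, then $\mathbb E\prod f_p\le\prod(\mathbb Ef_p^2)^{1/2}$.
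- **Janson (1990).** Let $X=\sum X_\alpha$, where each $X_\alpha$ is a product of variables from a family of independent indicators. Let $\bar\Delta=\sum\mathbb EX_\alpha X_\beta$, over ordered pairs sharing a variable, including $\alpha=\beta$. Then $\mathbb P(X\le\mathbb EX-u)\le e^{-u^2/(2\bar\Delta)}$.
- **Gärtner–Ellis** (Dembo and Zeitouni, 1998, Theorem 2.3.6). Suppose $s\to\infty$ and $s^{-1}\log\mathbb Ee^{svX_n}\to\psi(v)$ for all real $v$, with $\psi$ finite and differentiable. Then $\liminf s^{-1}\log\mathbb P(X_n\in\mathcal O)\ge-\sup_v\{vy-\psi(v)\}$ for every open set $\mathcal O$ and every $y\in\mathcal O$.

### A.1 Row sums and small sets

**Lemma 6.** Fix $i$ and weights $g_{kj}\in[0,1]$, and let $X=\sum_\ell\sum_k\sum_{j\ne i}A_{\ell,ik}A_{\ell,kj}g_{kj}$. For $y>0$:

1. $\mathbb P(|X-\mathbb EX|\ge yd)\le2e^{-cs\min(y,y^2)}$.
2. $\mathbb P(X\ge C\,\mathbb EX+y)\le e^{-y/(1+x)}$.
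3. If $\mathbb EX=o(d)$, then $\mathbb P(X\ge\delta d)\le e^{-Ms}$ for fixed $\delta,M$ and large $n$.

*Proof.* If $Z$ is a combination of independent indicators with coefficients in $[0,b]$, and $|t|b\le\tau$, then $\log\mathbb Ee^{tZ}\le(t+C_\tau bt^2)\mathbb EZ$. Given the edges at $i$, $X$ is such a combination with $b=2$. Its conditional mean is such a combination with $b=x$. Applying the bound twice gives
$$\log\mathbb Ee^{t(X-\mathbb EX)}\le C_\tau t^2(1+x)\mathbb EX\qquad\text{for }|t|\le\tau/(1+x).$$
Since $\mathbb EX\le d$, Chernoff's bound gives all three claims. Take $\tau=1$ for the first two and $\tau=(M+1)/\delta$ for the third. ∎

Let $\sigma=d/\sqrt s=\sqrt{d(1+x)}$. For $d\ge1$, part 1 and (2) give
$$\mathbb E(D_i-\mathbb ED_i)^4\le C\sigma^4,\qquad\|WU\|=O_P(\sigma+d/n).\tag{4}$$
Let $\tau>2$ and $y\ge2$. By (3) and part 1, the expected number of wedges with a pivot of size above $\tau$, or an end with $D_i>yd$, is at most
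$$nd\big\{(ex/(\tau-2))^{\tau-2}+Ce^{-csy}\big\}.\tag{5}$$
We also have
$$\mathbb E[D_i\mid r\text{ specified edges are present}]\le d+r(x+2).\tag{6}$$
Indeed, the wedges from $i$ that use no specified edge contribute at most $d$. Those with only the first edge specified contribute at most $rx$. At most $2r$ have the second edge specified.

**Lemma 7.** Let $d\to\infty$. Whp every node set $T$ with $|T|\le nd^{-2}$ satisfies
$$\sum_p(|N_p\cap T|-1)_+\le8|T|.\tag{7}$$
On this event, let $E$ count any family of wedges with ends in such a set $T$ and pivots of size at most $\tau$. If the row sums of $E$ are at most $\Gamma$, then $\|E\|\le16\tau+8\sqrt\Gamma$.

*Proof.* Let $|T|=\eta n>0$ and $f_p=\eta^{-(|N_p\cap T|-1)_+/4}$. Since $\eta^{1/2}x\le1$,
$$\mathbb Ef_p^2\le1+\sum_{m\ge2}\eta^{-(m-1)/2}\frac{(\eta x)^m}{m!}\le1+\eta^{3/2}x^2.$$
Each edge affects two pivots, so Finner's inequality gives $\mathbb E\prod_pf_p\le e^{|T|d\sqrt\eta/2}\le e^{|T|/2}$. Thus (7) fails for $T$ with probability at most $(e^{1/2}\eta^2)^{|T|}$. There are at most $(e/\eta)^{|T|}$ sets of this size. The total failure probability is at most $\sum_{m\ge1}(e^{3/2}d^{-2})^m=o(1)$.

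By (7), every nonempty $T'\subset T$ has a node lying in at most 16 sets $N_p$ that contain another node of $T'$. Remove such nodes one at a time. This orders $T$ so that each node is a non-last element of at most 16 sets $N_p\cap T$.

Write $E=E_1+E_2+E_2^T$. Here $E_1$ counts the wedges with neither end last in $N_p\cap T$, and $(E_2)_{ij}$ counts those with $j$ last. The row sums of $E_1$ are at most $16\tau$. The matrix $E_2$ has row sums at most 16 and column sums at most $\Gamma$. The norm bound follows. ∎

### A.2 The light wedges

**Lemma 8.** Let $E$ be symmetric with absolute row sums at most $\Gamma$. If $|\mathbf 1_P^TE\mathbf 1_Q|\le a(|P|+|Q|)$ for all sets $P,Q$, then $\|E\|\le4\sqrt{a\Gamma}$.

*Proof.* For nonnegative unit vectors $v,w$, put $P_r=\{v>r\}$ and $Q_t=\{w>t\}$. Then
$$v^TEw=\int_0^\infty\!\!\int_0^\infty\mathbf 1_{P_r}^TE\mathbf 1_{Q_t}\,dr\,dt,\qquad\int_0^\infty r|P_r|\,dr=\int_0^\infty t|Q_t|\,dt=\tfrac12.$$
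Let $R=\sqrt{\Gamma/a}$. Bound the absolute value of the integrand by $\Gamma|P_r|$ when $t\le r/R$, by $\Gamma|Q_t|$ when $r\le t/R$, and by $a(|P_r|+|Q_t|)$ otherwise. This gives $|v^TEw|\le\Gamma/R+aR=2\sqrt{a\Gamma}$. Splitting general unit vectors into positive and negative parts costs a factor 2. ∎

Call a wedge *light* if its pivot has size at most $d^{3/4}$ and both ends have $D_i\le2d$. Let $S^{\rm lt}$ count the light wedges.

**Lemma 9.** Let $d\to\infty$. Whp the ends of all non-light wedges lie in a set $T_0$ with $|T_0|\le ne^{-c\sqrt d}$, and $\|S^{\rm lt}-\bar S\|\le Cd^{9/10}+3d/n$.

*Proof.* By (5) and Markov's inequality, whp there are at most $\frac12ne^{-c\sqrt d}$ non-light wedges. This proves the first claim.

For the second, we apply Lemma 8 to $S^{\rm lt}-\mathbb ES$ with $\Gamma=3d$ and $a=Cd^{4/5}$, and then use (2). It remains to check the discrepancy condition. Let $m=|P|+|Q|$.

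If $m\le nd^{-2}$, then (7) for $P\cup Q$ gives $\mathbf 1_P^TS^{\rm lt}\mathbf 1_Q\le8d^{3/4}m$. Also $\mathbf 1_P^T\mathbb ES\,\mathbf 1_Q\le m$.

Now let $m>nd^{-2}$. The non-light wedges contribute at most $m$, so we may work with $S$. For any set $Q'$, the count $\mathbf 1_P^TS\mathbf 1_{Q'}$ is a sum over oriented wedges with mean at most $md$. Two oriented wedges have a given edge set, and at most $8n$ others share one edge with it. Hence $\bar\Delta\le8(1+x)md$, and Janson's inequality gives
$$\mathbb P\big(\mathbf 1_P^T(S-\mathbb ES)\mathbf 1_{Q'}\le-md^{4/5}\big)\le e^{-md^{1/10}/32}.$$
There are $\binom{2n}m\le(2ed^2)^m$ pairs $(P,Q)$ for each $m$. So whp this lower deviation occurs for no such pair, with $Q'=Q$ or with $Q'=Q^c$.

For the upper deviation, Lemma 6 gives
$$\mathbb E\sum_i(D_i-\mathbb ED_i-d^{4/5})_+\le Cnde^{-cd^{1/10}},$$
so whp this sum is at most $nd^{-2}<m$. Then
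$$\mathbf 1_P^T(S-\mathbb ES)\mathbf 1_Q=\sum_{i\in P}(D_i-\mathbb ED_i)-\mathbf 1_P^T(S-\mathbb ES)\mathbf 1_{Q^c}\le3md^{4/5}.\qquad∎$$

### A.3 Localized vectors

**Lemma 10.** Suppose $1\le d\le C\lambda_*$. Let $\kappa=1/3$, or let $\kappa$ be any constant in $(0,1)$ if $d\ge c\lambda_*$. Whp $\max_iD_i\le\log^2n$, the $K$th largest eigenvalue of $S$ is at least $\kappa\lambda_*$, and $\|W\|\ge\kappa\lambda_*-o(1)$.

*Proof.* The first claim follows from part 2 of Lemma 6.

A sum of independent indicators with success probabilities at most $\rho\le1/2$ and mean $\nu\ge2m\rho$ equals $m$ with probability at least
$$e^{-2\nu}(\nu-m\rho)^m/m!\ge\exp\{-m\log(m/\nu)-m-2\nu\}.\tag{8}$$
By Assumption 1, some communities $a,b$, possibly equal, have $\sum_\ell B_{\ell,ab}^2\ge c_0L/K$. Choose disjoint sets $V_1,V_3$ in community $a$ and $V_2$ in community $b$, each of size $\lfloor c_0n/3\rfloor$.

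*Cliques.* Suppose $\lambda_*=2\log n/\log(L\log n)$. Fix a layer with $B_{\ell,ab}\ge c$. In this layer the nodes of $V_1$ have independent numbers of neighbors in $V_2$, with mean $\nu\asymp x$. Put $m=\lceil\kappa\lambda_*\rceil+1$. Then $m/x\le L\log n$ always, and $m/x\le C\sqrt{L\log n}$ if $d\ge c\lambda_*$.

So (8) is at least $n^{-1+2c'}$ for some $c'>0$, and whp at least $n^{c'}$ nodes have $m$ such neighbors. The normalized indicator $v$ of these neighbors satisfies $v^TSv\ge m-1\ge\kappa\lambda_*$.

*Stars.* Otherwise $\lambda_*^2=2\log n/\log\log n$, and $L$ is so large that $x\to0$. Condition on the edges between $V_2$ and $V_3$. For $i\in V_1$, count the pivots $p=(\ell,k)$ with $k\in V_2$, $i\in N_p$ and $N_p\cap V_3\ne\emptyset$. These counts are conditionally independent, and each is at most $D_i$. Their common conditional mean $\nu$ has expectation of order $d$ and variance at most $\rho d$, so $\nu\asymp d$ whp.

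Put $m=\lceil\kappa^2\lambda_*^2\rceil$. Then $m/d\le\log n$ always, and $m/d\le C\sqrt{\log n}$ if $d\ge c\lambda_*$. By (8), whp at least $n^{c'}$ nodes have $D_i\ge m$. For each of them, the unit vector $v=(e_i+Se_i/\|Se_i\|)/\sqrt2$ satisfies $v^TSv\ge\|Se_i\|\ge\kappa\lambda_*$.

In both cases each support has at most $1+\log^2n$ nodes, and each node lies in at most $1+\log^2n$ supports. We can therefore choose greedily $K$ vectors with disjoint supports and no nonzero entry of $S$ between different supports. The min–max principle gives the second claim. The third follows from $v^T\bar Sv\le(d/n)\|v\|_1^2=o(1)$. ∎

### A.4 Proof of Theorem 4

The lower bound is trivial when $\lambda_*=o(d)$, and follows from Lemma 10 when $d\asymp\lambda_*$. We prove the upper bound. Since $d\ge c\lambda_*$ and $d/x=\sqrt{Ld}$, the definition of $\lambda_*$ gives
$$\lambda_*\log(d/x)\ge(1-o(1))\log n,\qquad\lambda_*^2\log d\ge(1-o(1))\log n.\tag{9}$$

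Fix $\epsilon\in(0,1)$ and put $\mu=(1+\epsilon)\lambda_*+\epsilon d$, so that $\mu\asymp d$. Call a pivot *big* if its size exceeds $\epsilon d$, and let $S^{\rm big}$ count the wedges with big pivots. Let $H=\{i:D_i>\epsilon^2d^2\}$ be the set of *hubs*. Submatrices below are padded with zeros.

By Lemmas 7 and 9, the non-light wedges with no big pivot and no end in $H$ contribute norm at most $24\epsilon d$. Hence whp
$$\|W\|\le\|E\|+25\epsilon d,\qquad E=(S-S_{H^cH^c})+S^{\rm big}_{H^cH^c}.$$
As $\epsilon$ is arbitrary, it suffices to prove $\|E\|\le\mu+o(d)$ whp.

**Step 1: whp all row sums of $S^{\rm big}$ are at most $\mu$.** Suppose row $i$ has a larger sum. Then $i$ lies in the neighborhoods of $r\le r_0$ big pivots with $\sum(|N_p|-1)>\mu$, where $r_0$ is a constant. These pivots carry at least $\mu-r_0^2$ distinct edges not incident to $i$. By (3) and (9), the probability that this happens for some $i$ is at most
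$$r_0n(Lx)^{r_0}\Big(\frac{er_0x}{\mu-r_0^2}\Big)^{\mu-r_0^2}=ne^{-(1-o(1))\mu\log(d/x)}=o(1).$$

**Step 2: reduction to very sparse layers.** If $sd/\log n\to\infty$, then $H$ is whp empty by Lemma 6, and Step 1 finishes the proof. So assume $sd=O(\log n)$. Then $d=O(\log^{2/3}n)$, and (9) gives $\log(d/x)\ge c\log n/d\gg\log d$. Hence
$$x\le d^{-4},\qquad d\log(1/x)\ge c\log n,\qquad d^2\log d\ge c\log n.\tag{10}$$

**Step 3: local structure.** Call a wedge *isolated* if it is a whole connected component of its layer. Write $S=S'+S''$, where $S'$ counts the isolated wedges. Adjacency and distance now refer to the graph $\{S_{ij}>0\}$. Whp the following statements hold.

*(i) Every $S_{ij}\le2$.* Wedges with the same ends are edge-disjoint, so the failure probability is at most $n^2(d/n)^3$.

*(ii) The row sums of $S'$ are at most $\mu^2$.* Isolated wedges are edge-disjoint, so the failure probability is at most $n(ed/\mu^2)^{\mu^2}$. This is $o(1)$ by (9).

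*(iii) $(S'^2)_{ii}\le\mu^2+4$ for all $i$, and $(S'^2)_{ii'}\le8$ for all $i\ne i'$.* Suppose three other nodes are each joined to $i$ and to $i'$ by two distinct isolated wedges, where $i=i'$ is allowed. The probability that this happens for some $i,i'$ is at most $n^5(d/n)^6=o(1)$. Otherwise (i) and (ii) give the claim.

*(iv) The row sums of $S''$ are at most $Cd$.* If the component of $i$ in a layer has $m$ edges, that layer contributes at most $2m\mathbb 1\{m\ge3\}$ to row $i$. A connected graph with $m$ edges is the image of a rooted plane tree with $m$ edges, so such a component has probability at most $(4x)^m$. Take $e^{2t}=x^{-1/4}$. The moment generating function of the row sum at $t$ is at most
$$\Big(1+\sum_{m\ge3}(4x^{3/4})^m\Big)^L\le e^{Cdx^{1/4}}\le C.$$
Hence whp all row sums are at most $2\log n/t$, which is at most $Cd$ by (10).

*(v) For a large constant $h$ and every node $i$, fewer than $h$ hubs lie within distance two of $i$. Also, fewer than $h$ big pivots $p$ have $N_p$ containing a node adjacent to $i$.*

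Define a *chain* as a root node followed by at most $2h$ wedges, each starting at the root or at an end of an earlier wedge. By (6), the expected number of chains is at most $n(C_hd)^{2h}$.

If the first assertion fails, some chain has $h$ hubs among its root and ends. By (iv), these hubs are ends of at least $m=h\epsilon^2d^2/3$ isolated wedges outside the chain. Those wedges share no edge with each other or with the chain. For a given chain and choice of hubs, (3) bounds the conditional probability of so many edge-disjoint wedges by $(ehd/m)^m$.

If the second assertion fails, some chain has $h$ big pivots among its pivots. They carry at least $m'=h\epsilon d/3$ distinct edges outside the chain. The conditional probability of this is at most $(ehx/m')^{m'}$.

By (10), both bounds are at most $n^{-2}$ when $h$ is large. A union bound proves (v).

**Step 4: stars and cliques do not add.** Let $Z$ be the set of non-hubs lying in the neighborhood of a big pivot, and let $V=(H\cup Z)^c$. By (i) and (v), the column sums of $S_{H\cdot}$ are at most $2h$. By Step 1, big pivots have size at most $\mu+1$, so the row sums of $S_{HZ}$ are at most $2h(\mu+1)$. Together with (iv), this gives
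$$\|S_{HH}\|+\|S_{HZ}\|+\|S''_{HV}\|=O(\sqrt d).$$
Therefore $E$ is within $O(\sqrt d)$ of $(S'_{HV}+S'_{VH})+S^{\rm big}_{ZZ}$. These two summands act on disjoint coordinates. The second has norm at most $\mu$ by Step 1. For the first, (iii) and (v) give
$$\|S'_{HV}\|^2\le\max_{i\in H}\sum_{i'\in H}(S'^2)_{ii'}\le\mu^2+4+8h.$$
Thus $\|E\|\le\mu+O(\sqrt d)$. ∎

## Appendix B. Proof of the eigenvector expansion

Let $d\to\infty$, and fix $M,\delta>0$. Say that a property holds *for most nodes* if there is an event $\mathcal E$ of probability $1-o(1)$ with
$$\mathbb E\big[\mathbb 1_{\mathcal E}\cdot\#\{\text{nodes where it fails}\}\big]\le Cne^{-4Ms}.$$
A superscript $(i)$ denotes a quantity computed after deleting the edges at $i$ in all layers. The nonnegative matrix $\Delta_i=S-S^{(i)}$ counts the wedges containing node $i$. Hence $\Delta_ie_i=Se_i$ and $\sum_i\Delta_i=3S$.

**Lemma 11.** There are a constant $R_0\ge1$, depending only on $M$, and a sequence $\kappa_n\to0$ such that, for most nodes,
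$$D_i\le R_0d,\qquad\|\Delta_i\|\le\kappa_nd,\qquad\|Se_i\|\,\|\Delta_i\mathbf 1\|\le\kappa_nd^2.\tag{11}$$

*Proof.* Lemma 6 gives the first bound. Let $C_i$ count the wedges with middle node $i$. Then $\|\Delta_i\|\le\|Se_i\|+\|C_i\|$ and $\|\Delta_i\mathbf 1\|\le2D_i+\|C_i\mathbf 1\|$.

Let $m_\ell$ be the degree of $i$ in layer $\ell$. The matrix $C_i$ has at most $2\sum_\ell(m_\ell-1)_+$ nonzero rows. We have $\mathbb Ee^{(m_\ell-1)_+}\le e^{C\min(x,x^2)}$ and $L\min(x,x^2)\le2s$. So for most nodes $C_i$ has $O(s)$ nonzero rows.

Suppose $d\le\log^4n$. Whp all $S_{ij}\le2$, as in Step 3(i) above. Likewise, whp no pair $(i,j)$ has three layers with $A_{\ell,ij}=1$ and $m_\ell\ge2$, since this has probability at most $n^2(L\rho x)^3=n^2(d/n)^3$. By (3) and $L\le(d/x)^2$,
$$\mathbb P\big(\max_\ell m_\ell>d/\sqrt{\log d}\big)\le e^{-cd\sqrt{\log d}}.$$
So for most nodes $\|Se_i\|=O(\sqrt d)$ and the row sums of $C_i$ are at most $2d/\sqrt{\log d}$. This gives $\|C_i\|=o(d)$ and $\|C_i\mathbf 1\|=o(d^{3/2})$, and (11) follows.

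Suppose $d>\log^4n$. Theorem 4 gives $\max_i\|Se_i\|\le\|W\|+d/\sqrt n=o_P(d)$. By part 2 of Lemma 6, whp every row sum of every $C_i$ is at most $Cd/n+3(1+x)\log n=o(d)$. For most nodes, therefore,
$$\|C_i\mathbf 1\|\le Cd/\sqrt n+C\sqrt s\,(1+x)\log n=O(d).$$
Again (11) follows. ∎

**Lemma 12.** Let $\eta\to0$. For each $i$, let $T_i$ be a set of at most $\eta n$ nodes, determined by the edges not incident to $i$. Then $(S\mathbf 1_{T_i})_i\le\delta d$ for most nodes.

*Proof.* Put $t=(4M+1)/(\delta(1+x))$ and $Q_j=\sum_{p:\,j\in N_p}e^{t|N_p|}$. We have $\mathbb Ee^{2t|N_p|}\le C$, also conditionally on two given edges being present. Hence $\mathbb EQ_j^2\le C(Lx)^2$, and the event
$$\mathcal E=\Big\{\sum_jQ_j^2\le\eta^{-1/2}n(Lx)^2\Big\}$$
holds whp. It implies the same inequality for the $Q_j^{(i)}$, which do not depend on the edges at $i$.

Condition on the other edges, and suppose that this last inequality holds. We have $(S\mathbf 1_{T_i})_i=\sum_{p=(\ell,k)}A_{\ell,ik}|N_p^{(i)}\cap T_i|$. Its conditional log moment generating function at $t$ is at most
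$$\rho\sum_p\big(e^{t|N^{(i)}_p\cap T_i|}-1\big)\le\rho t\sum_{j\in T_i}Q_j^{(i)}\le td\,\eta^{1/4}=o(s).$$
Here we used $e^y-1\le ye^y$ and Cauchy–Schwarz. Chernoff's bound finishes the proof, since $t\delta d=(4M+1)s$. ∎

### Proof of Theorem 5

We may assume $\delta\le c_0^3/24$.

**Step 1: eigenspaces.** By Theorem 4 and (4), there is a constant $\gamma>0$ such that whp $\|W\|\le\lambda_K-4\gamma d$ and $\|WU\|\le\kappa_nd$. Here we enlarge $\kappa_n\to0$ if necessary. We work on this event.

Let $S^\circ$ be $S$, or any $S^{(i)}$ with $\|\Delta_i\|\le\kappa_nd$. Then $S^\circ$ is within $O(\kappa_nd)$ of the block-diagonal matrix
$$\bar S+(I-UU^T)(S^\circ-\bar S)(I-UU^T).$$
By Weyl's inequality, $K$ eigenvalues of $S^\circ$ are at least $\lambda_K-o(d)$, and the others have modulus at most $\lambda_K-2\gamma d$. By Davis–Kahan, its leading projector is within $O(\kappa_n)$ of $UU^T$.

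Let $\hat\Lambda$ hold the leading eigenvalues of $S$, and let $\hat\lambda$ be the smallest of them. Put $J=\hat U^TU$, and let $O$ be its orthogonal polar factor. Then $J-O=o(1)$ and $\hat UO-U=o(1)$. Define
$$F=\hat U\hat U^TG,\qquad f_j=\sqrt n\|\hat U_j\|,\qquad h_j=\|F_j-G_j\|,\qquad\phi=(f-R)_+,$$
where $g=c_0^{-1/2}$ and $R=8gR_0/c_0^3$. We have $\|G_j\|\le g$ and $\|F_j\|\le f_j\le2\|F_j\|$. Therefore, entrywise,
$$f\le2g+2\min(h,2R)+\phi,\qquad h\le\min(h,2R)+\phi.\tag{12}$$
Also $\|h\|^2=o(n)$, and $h>g$ on the support $T$ of $\phi$. So $|T|=o(n)$.

**Step 2: good nodes.** Let $\eta=\sqrt{\kappa_n}$. Define $T_i=\{j:\|F_j^{(i)}-G_j\|>\eta\}$ if this set has at most $\eta n$ elements, and $T_i=\emptyset$ otherwise. Under (11) the first case applies, because $\|F^{(i)}-G\|_F^2\le C\kappa_n^2n$.

Call $i$ *good* if (11) holds and $(S\mathbf 1_{T_i})_i\le\delta d$. Most nodes are good by Lemmas 11 and 12. Since $\mathbb ED_i^4\le Cd^4$, the Cauchy–Schwarz and Markov inequalities give, whp,
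$$\sum_{i\text{ bad}}(1+D_i^2/d^2)\le ne^{-3Ms/2}.\tag{13}$$

For good $i$, apply Davis–Kahan to $S^{(i)}\hat U-\hat U\hat\Lambda=-\Delta_i\hat U$ with gap $\gamma d$. This gives
$$\|F-F^{(i)}\|_F\le C\|\Delta_if\|/d\le C\big(R\|\Delta_i\mathbf 1\|+\|\Delta_i\phi\|\big)/d.$$
Moreover $\min(h_j,2R)\le\eta+2R\,\mathbb 1\{j\in T_i\}+\|F_j-F_j^{(i)}\|$. Hence, for good $i$,
$$\sum_jS_{ij}\min(h_j,2R)\le\eta D_i+2R\delta d+\|Se_i\|\,\|F-F^{(i)}\|_F\le3R\delta d+C\kappa_n\|\Delta_i\phi\|.\tag{14}$$
The vectors $\Delta_i\phi$ are nonnegative, so
$$\sum_{i\text{ good}}\|\Delta_i\phi\|^2\le\Big\|\sum_{i\text{ good}}\Delta_i\phi\Big\|^2\le9\|S\phi\|^2\le36d^2\|\phi\|^2.\tag{15}$$

**Step 3: contraction.** The equation $\hat U=S\hat U\hat\Lambda^{-1}$ gives $f\le Sf/\hat\lambda$ entrywise. Combine this with (12), (14), $\hat\lambda\ge c_0^3d/2$ and the choices of $R$ and $\delta$. For bad nodes use $f\le R+\phi$ instead. We obtain
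$$\hat\lambda\phi_i\le(S\phi)_i+\begin{cases}C\kappa_n\|\Delta_i\phi\|,&i\text{ good},\\ RD_i,&i\text{ bad}.\end{cases}$$
By (2), $\|S_{TT}\|\le\|W\|+d|T|/n\le(1-\gamma)\hat\lambda$. Taking Euclidean norms over $T$ and using (15),
$$\|\phi\|\le(1-\gamma+o(1))\|\phi\|+C\Big(\sum_{i\text{ bad}}D_i^2/d^2\Big)^{1/2}.$$
By (13), $\|\phi\|^2\le Cne^{-3Ms/2}$.

**Step 4: conclusion.** By (15), at most $C\|\phi\|^2/\delta^2$ good nodes have $(S\phi)_i+\|\Delta_i\phi\|>\delta d$. Discard these and the bad nodes. For large $n$, at most $ne^{-Ms}$ nodes are discarded. The others satisfy $(Sh)_i\le4R\delta d$, by (12) and (14).

We have $SF=F\,J^{-1}\hat\Lambda J$ and $J^{-1}\hat\Lambda J=\Lambda+J^{-1}\hat U^TWU=\Lambda+o(d)$. So each remaining node satisfies $\|Y_i\|\le CR_0$ and
$$\|F_i-Y_i\|\le C(Sh)_i/d+o(1)D_i/d\le CR\delta,$$
where $C$ and $R$ do not depend on $\delta$. Finally $\sqrt n\hat UO=FJ^{-1}O$ and $J^{-1}O=I+o(1)$. Rescaling $\delta$ completes the proof. ∎

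## Appendix C. Proofs of the clustering results

### C.1 Proof of Theorem 1(a)

Work in the coordinates $\sqrt n\hat UO$. The rows of $G$ take the $K$ separated values $e_a/\sqrt{\pi_a}$. By Theorem 5 the optimal $K$-means cost is $o_P(n)$, and so is the cost of $\hat\theta$. Each community has at least $c_0n$ nodes, so each of the $K$ values has a centroid within $o_P(1)$. Label the centroids accordingly. Only $o_P(n)$ nodes are then mislabeled, so whp this labeling attains the minimum in $\mathrm{err}$.

Let $z_i=(S\Theta)_i$. Since $\bar S\Theta=\Theta\Omega$, we have $Y_i=z_i\Omega^{-1}\mathrm{diag}(\pi)^{-1/2}$. Hence
$$\tfrac12\|Y_i-e_a/\sqrt{\pi_a}\|^2-\tfrac12\|Y_i-e_b/\sqrt{\pi_b}\|^2=z_iw_{ab}-\beta_{ab}.$$
Fix $M,\delta>0$. By Theorem 5, whp all but $ne^{-Ms}$ nodes obey the following rule, where $a=\theta_i$:
$$i\text{ is correct if }\max_{b\ne a}(z_iw_{ab}-\beta_{ab})<-\delta,\quad\text{and wrong if this maximum exceeds }\delta.\tag{16}$$
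Now $\|w_{ab}\|=O(1/d)$, and by (2),
$$\mathbb Ez_iw_{ab}-\beta_{ab}=-\tfrac12(\pi_a^{-1}+\pi_b^{-1})+O(1/n)\le-2+o(1).$$
Lemma 6 gives $\mathbb P(z_iw_{ab}-\beta_{ab}\ge-1)\le Ce^{-cs}$. Apply Markov's inequality, and (16) with $\delta=M=1$. ∎

### C.2 Proof of Theorem 2

For a pair $a\ne b$, write $w=w_{ab}$, $\beta=\beta_{ab}$ and $\psi_n(v)=s^{-1}\Psi_a(svw)$. Since $\|sw\|=O(1/(1+x))$, the entire functions $\psi_n$ are uniformly bounded on compact subsets of $\mathbb C$. They are convex on $\mathbb R$, with $\psi_n(0)=0$ and $\psi_n'(0)=-1/\pi_a\le\beta-2$. It follows that $I\ge cs$.

Also $-\Psi_a\le Lx(1-e^{-x})\le2s$, and $\beta_{ab}\le0$ when $a$ is a smallest community. So $I(\tau)\le2s$ for all $\tau\le0$.

*Part (a).* If $s/\log n\to\infty$, then whp $\mathrm{err}=0$ by Theorem 1(a), and both claims hold. So assume $s=O(\log n)$, which implies $\rho=O(\log n/n)$.

**Step 1: conditional independence.** Split each community into $\lceil s\rceil$ groups of nearly equal size. Fix a group $V$ in community $a$, and let $\mathcal F_V$ be generated by the edges with no endpoint in $V$. For $p=(\ell,k)$ with $k\notin V$, let $\zeta_p=\sum_{j\in N_p\setminus V}\Theta_j$. For $i\in V$, put $\tilde z_i=\sum_pA_{\ell,ik}\zeta_p$. Given $\mathcal F_V$, these vectors are i.i.d.

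The quantity $\|z_i-\tilde z_i\|_1$ has the form treated in Lemma 6, with mean $o(d)$. By part 3 of that lemma, whp all but $2ne^{-Ms}$ nodes obey (16) with $\tilde z_i$ and $\delta/2$ in place of $z_i$ and $\delta$.

**Step 2: the generating function.** For deterministic $t$ with $\|t\|=O(1/(1+x))$, we claim that, uniformly over the groups,
$$\log\mathbb E[e^{\tilde z_it}\mid\mathcal F_V]=\Psi_a(t)+o_P(s).\tag{17}$$
The left side equals $\sum_p\log(1+q_py_p)$, where $q_p=\rho B_{\ell,a\theta_k}$ and $y_p=e^{\zeta_pt}-1$. We have
$$\mathbb Ey_p^2\le\mathbb Ee^{2\|t\||N_p|}-1\le Cx/(1+x),$$
so $\sum_pq_p^2\,\mathbb Ey_p^2\le C\rho s$.

This bounds the expected error in replacing $\log(1+q_py_p)$ by $q_py_p$. Each edge enters at most two of the $y_p$, so the Hoeffding decomposition also gives $\mathrm{Var}(\sum_pq_py_p)\le C\rho s$. Since $\rho s\to0$, both errors are $o_P(s)$ simultaneously for the $O(s)$ groups.

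Finally, since $|V|=o(n)$ and $\rho\to0$,
$$\mathbb Ey_p=\exp\Big\{\sum_m\Omega_{\ell,\theta_km}(e^{t_m}-1)\Big\}-1+o\Big(\frac x{1+x}\Big).$$
Summing with weights $q_p$ gives $\Psi_a(t)+o(s)$, which proves (17).

**Step 3: upper bound.** The function $\chi(v)=v(\beta-\delta)-\psi_n(v)$ is concave with $\chi(0)=0$. Either its supremum over $v\ge0$ is attained in $[0,4/\delta]$, or $\chi(4/\delta)\ge0$. Since $I(-\delta)\le2s$, in both cases some $v\in[0,4/\delta]$ satisfies $\chi(v)+v\delta/2\ge I(-\delta)/s$.

By (17) and Chernoff's bound, whp every group has
$$\mathbb P(\tilde z_iw\ge\beta-\delta/2\mid\mathcal F_V)\le e^{-I(-\delta)+\delta s/4}.$$
Markov's inequality and Step 1 with $M=3$ give the upper bound.

**Step 4: lower bound.** We may assume $ne^{-I(\delta)-\delta s}\ge1$. Pass to a subsequence along which one pair $(a,b)$ attains $I(\delta)$, $I(\delta)/s\to J_0$, and $\beta\to\beta_0$. By Montel's theorem we may also assume that $\psi_n\to\psi$ locally uniformly, with $\psi$ entire. Since $\psi'(0)<\beta_0$,
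$$\sup_{v\in\mathbb R}\{v(\beta_0+\delta)-\psi(v)\}=\sup_{v\ge0}\{v(\beta_0+\delta)-\psi(v)\}\le J_0.$$

Fix one group $V$ in community $a$. Along a further subsequence, (17) with $t=svw$ holds almost surely for all rational $v$. By convexity it then holds for all real $v$. The Gärtner–Ellis theorem, applied to the conditional laws, gives
$$\mathbb P(\tilde z_iw>\beta+\delta/2\mid\mathcal F_V)\ge e^{-I(\delta)-o(s)}.$$
The number of such $i\in V$ is conditionally binomial. Since $|V|\asymp n/s$, its mean is eventually at least $ne^{-I(\delta)-\delta s/2}\to\infty$. So whp the count is at least half this value. Step 1 with $M=J_0+2$ gives the lower bound.

*Part (b).* Let $\zeta_{\ell k}$ have independent Poisson coordinates with means $\Omega_{\ell,k1},\dots,\Omega_{\ell,kK}$. Then
$$(\Omega t)_b-\Psi_a(t)=\sum_{\ell,k}\mathbb E\big[\Omega_{\ell,bk}\,\zeta_{\ell k}t-\Omega_{\ell,ak}(e^{\zeta_{\ell k}t}-1)\big].$$
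Since $\Omega_{\ell,bk}\le\Omega_{\ell,ak}/c_1$, the bracket is at most $Cx$. It vanishes when $\zeta_{\ell k}=0$. So the sum is at most $CLx\min(1,x)\le Cs$ for every $t$.

Now $(\Omega w)_b=1/\pi_b\ge\beta+2$. Thus, for each pair, the supremum in the definition of $I(\tau)$ is at most $Cs$ at $\tau=2$. That supremum is nonnegative, nondecreasing and convex in $\tau$, so it is $Cs$-Lipschitz on $[-1,1]$. Therefore $|I(\pm\delta)-I|\le C\delta s$. Since $I\asymp s$, part (a) with a smaller $\delta$ proves part (b). ∎

### C.3 Proof of Theorem 3

By (2) and (4), whp $\bar d$ takes one of a bounded number of deterministic values, all of order $d$. So we may treat $\bar d$ as deterministic.

We have $S^{\rm lt}\le\tilde S\le S$ entrywise. Lemma 7 applies to $\tilde S-S^{\rm lt}$ with $T=T_0$, $\tau=\bar d/\sqrt{\log\bar d}$ and $\Gamma=\bar d^{3/2}$. Together with Lemma 9, it gives $\|\tilde S-\bar S\|=o_P(d)$.

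Repeat the proof of Theorem 5 for $\tilde S$. Define $\tilde S^{(i)}$ by deleting the edges at $i$ and then trimming with the same $\bar d$. Require in addition that a good node lie on no trimmed wedge. By (5), this holds for most nodes.

For such a node, deleting its edges changes neither the size of an oversized pivot nor an oversized row sum. Hence $\tilde S-\tilde S^{(i)}=\Delta_i$ and $\tilde Se_i=Se_i$ for good $i$, and $\sum_{i\text{ good}}\Delta_i\le3\tilde S$. Lemmas 11 and 12 need only $d\to\infty$. So Steps 1–4 go through and give the conclusion of Theorem 5 with the same $Y$. Sections C.1 and C.2 use only that conclusion and $d\to\infty$. ∎

### C.4 Proof of Theorem 1(b) and (c)

We may assume that either $d=o(\lambda_*)$ or $d\asymp\lambda_*$. Let $\hat\lambda$ be the smallest modulus of a leading eigenvalue of $S$. By Lemma 10, whp $\hat\lambda\ge\lambda_*/3$ in the first case and $\hat\lambda\ge(1-\epsilon/4)\lambda_*$ in the second.

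*Part (b).* We have $(\hat\Lambda-\lambda_KI)\hat U^Tu_K=\hat U^TWu_K$ and $\hat\lambda-\lambda_K\ge c\lambda_*$. By (4), $\|Wu_K\|=O_P(d^{3/4})=o_P(\lambda_*)$. The claim follows.

*Part (c).* Call a unit vector $z$ *flat* if $\|z\|_\infty\le C/\sqrt n$, for a fixed large $C$. Let $\tilde\lambda$ be the largest eigenvalue of $S^{\rm lt}$, with unit eigenvector $\tilde u$.

**Step 1: the action of $\hat U^T$ on flat vectors.** We claim that whp there is $q\in\mathbb R^K$ with
$$\hat U^Tz=\langle\tilde u,z\rangle q+O(1/\log n)\qquad\text{for all flat }z,\tag{18}$$
and that $q=0$ is allowed if $\lambda_1\le(1-\epsilon/2)\lambda_*$. We use the identity $\hat U^Tz=\hat\Lambda^{-k}\hat U^TS^kz$ with $k=\lceil C'\log\log n\rceil$, for a large constant $C'$.

Suppose $d=o(\lambda_*)$. Iterating (6) gives $\mathbb E\|S^k\mathbf 1\|^2\le n(d+4k(x+2))^{2k}$, and $d+4k(x+2)=o(\lambda_*)$. So whp $\|S^kz\|\le C(\lambda_*/9)^k$ for all flat $z$. This proves (18) with $q=0$.

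Suppose $d\asymp\lambda_*$. The matrix $S-S^{\rm lt}$ is supported on $T_0$, and all row sums of $S$ are at most $\log^2n$. Telescoping gives
$$\|S^kz-(S^{\rm lt})^kz\|\le Ck(\log n)^{2k}\sqrt{|T_0|/n}=o(1/\log n).$$
By Lemma 9, all eigenvalues of $S^{\rm lt}$ other than $\tilde\lambda$ have modulus at most $(1-\epsilon/3)\lambda_*$. So does $\tilde\lambda$ if $\lambda_1\le(1-\epsilon/2)\lambda_*$. This proves (18), with $q=0$ in that case and $q=\tilde\lambda^k\hat\Lambda^{-k}\hat U^T\tilde u$ otherwise.

**Step 2: the $K$-means objective.** For a partition $\mathcal C$, let $P_{\mathcal C}$ project onto the vectors that are constant on its clusters. Let $P_0=\mathbf 1\mathbf 1^T/n$. Exact $K$-means maximizes
$$g(\mathcal C)=\|(P_{\mathcal C}-P_0)\hat U\|_F$$
over partitions into at most $K$ clusters. Call the maximum $g^*$.

Since $K\ge2$, the range of $\hat U$ contains a unit vector $v\perp\mathbf 1$. Choose its sign so that $\|v_+\|^2\ge1/2$, and sort its positive entries decreasingly. Some $r$ has $rv_{(r)}^2\ge1/(2+2\log n)$. Separating the top $r$ entries from the rest shows that $g^*\ge c/\sqrt{\log n}$.

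Put $\xi=(I-P_0)\tilde u$. If all clusters of $\mathcal C$ have at least $c_0n/2$ nodes, then (18) gives
$$g(\mathcal C)=\|q\|\,\|P_{\mathcal C}\xi\|+O(1/\log n).\tag{19}$$
This covers every partition with at most $\epsilon_nn$ errors. If $q=0$, no such partition is optimal. It remains to treat $\lambda_1>(1-\epsilon/2)\lambda_*$. In that case $d\asymp\lambda_*$, $\bar S\mathbf 1=\lambda_1\mathbf 1$ and $\lambda_1-\lambda_2\ge cd$.

**Step 3: $\xi$ consists of degree noise.** Let $y=(S^{\rm lt}-\bar S)\mathbf 1/\sqrt n$. By (2) and Lemmas 9 and 10, whp $y$ is within $o(1)$ of the vector with entries $(D_i-\mathbb ED_i)/\sqrt n$. We claim that
$$\|y\|=O_P(\sigma),\qquad\|U^Ty\|=o_P(\sigma),\qquad\|y\|_1\ge c\sqrt n\,\sigma\ \text{ whp}.\tag{20}$$
The first bound follows from (4).

For the other two, switching one edge changes $(D_i)_i$ in $\ell_1$ by at most twice the number of adjacent edges in its layer. By Efron–Stein, any function of $(D_i)_i$ that is 1-Lipschitz in $\ell_1$ has variance at most $CLn^2\rho(x+x^2)=Cn\sigma^2$. This gives the second bound. It also reduces the third to $\mathbb E|D_i-\mathbb ED_i|\ge c\sigma$.

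Write $D_i=\sum_{\ell,k}A_{\ell,ik}|N^{(i)}_{(\ell,k)}|$ and $b_{\ell k}=\mathbb E|N^{(i)}_{(\ell,k)}|$. The summands are nonnegatively correlated by Harris' inequality. Hence
$$\mathrm{Var}(D_i)\ge(1-\rho)\sum_{\ell,k}\mathbb EA_{\ell,ik}\max(b_{\ell k},b_{\ell k}^2)\ge c\max\Big(\mathbb ED_i,\frac{(\mathbb ED_i)^2}{Lx}\Big)\ge c\sigma^2.$$
With the fourth moment bound in (4) and Hölder's inequality, this proves (20).

Now project the eigenvalue equation of $\tilde u$ onto $\mathbf 1^\perp$:
$$(\tilde\lambda I-\bar S)\xi=(I-P_0)\big[\langle\tilde u,\mathbf 1/\sqrt n\rangle\,y+(S^{\rm lt}-\bar S)\xi\big].$$
On $\mathbf 1^\perp$ we have $\tilde\lambda I-\bar S\succeq cdI$. Also $\|S^{\rm lt}-\bar S\|=o(d)$, and we may choose the sign of $\tilde u$ so that the inner product tends to 1. Hence $\|\xi\|=O_P(\sigma/d)$, and the second bound in (20) gives $\lambda_1\xi=y+o_P(\sigma)$.

**Step 4: comparison.** Uniformly over partitions $\mathcal C$ with at most $\epsilon_nn$ errors, $\|P_{\mathcal C}-UU^T\|=o(1)$. So $\|P_{\mathcal C}\xi\|=o_P(\sigma/d)$ by (20).

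Let $\mathcal C'$ separate the $\lfloor n/2\rfloor$ largest entries of $\xi$ from the rest. The sum of the $r$ largest entries is concave in $r$, vanishes at $r=0$ and $r=n$, and has maximum $\|\xi\|_1/2$. At $r=\lfloor n/2\rfloor$ it is therefore at least $\|\xi\|_1/6$. By (20), $\|P_{\mathcal C'}\xi\|\ge c\sigma/d$ whp.

Applying (19) to both partitions gives
$$g(\mathcal C)\le o_P(1)\,g(\mathcal C')+O(1/\log n)=o_P(1)\,g^*.$$
Thus whp no partition with at most $\epsilon_nn$ errors is optimal. ∎
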